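# A short proof of the Causey–Doebele Ramsey theorem for pairs in trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causey and Doebele proved that every finite colouring of the comparable pairs of a well-founded tree of rank $\omega^\xi$ depends, on a suitable subtree of the same rank, only on the separation of the pair. We give a short, self-contained proof. We state the theorem for trees of every rank and allow the two nodes of a pair to coincide. In this form it follows from one lemma about ordinals and one induction on the rank, whose successor step adds a single node.

## 1. Introduction

A *tree* is a partially ordered set in which the predecessors of each node are well-ordered. A *subtree* is any subset, with the induced order. All our trees are *well-founded*, meaning that they have no infinite increasing sequence. The ranks of nodes and of trees are defined by
$$\tau_P(t)=\sup\{\tau_P(u)+1:u>t\},\qquad \operatorname{rank}(P)=\sup\{\tau_P(t)+1:t\in P\}.$$

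Suppose that $\operatorname{rank}(P)=\omega^{\omega^{\varepsilon_0}}\cdots\omega^{\omega^{\varepsilon_l}}$ with $\varepsilon_0\ge\dots\ge\varepsilon_l$, and put $\gamma_i=\omega^{\omega^{\varepsilon_0}}\cdots\omega^{\omega^{\varepsilon_i}}$. For $s<t$ in $P$, the *separation* $\varsigma_P(s,t)$ is the least $i\le l$ such that $\tau_P(s)$ and $\tau_P(t)$ lie in a common interval $[\gamma_i\theta,\gamma_i(\theta+1))$.

These are the notions of [3]. There they are phrased in terms of the derived trees $P^\zeta$, obtained by repeatedly deleting leaves, which satisfy $P^\zeta=\{t:\tau_P(t)\ge\zeta\}$.

**Theorem 1** (Causey–Doebele [3, Theorem 1.2]). *Let $k,l<\omega$, and let $P$ be a tree of rank $\omega^{\omega^{\varepsilon_0}}\cdots\omega^{\omega^{\varepsilon_l}}$, where $\varepsilon_0\ge\dots\ge\varepsilon_l$. Let $f$ colour the pairs $s<t$ of $P$ with colours in $\{0,\dots,k\}$. Then there are a subtree $Q$ with $\operatorname{rank}(Q)=\operatorname{rank}(P)$ and a function $F:\{0,\dots,l\}\to\{0,\dots,k\}$ such that, for all $s<t$ in $Q$,*
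$$\varsigma_Q(s,t)=\varsigma_P(s,t)\qquad\text{and}\qquad f(s,t)=F(\varsigma_Q(s,t)).$$

### Previous work

The only proof of Theorem 1 that I know of is the original one in [3]. The case $l=0$, in which $Q$ is monochromatic, was known earlier; see [3, Theorem 1.4] and the attribution there. Other colouring lemmas for well-founded trees appear in Causey [2].

Delhommé [4] and Blass and Gurevich [1] bounded the height of a transitive relation covered by finitely many well-founded relations by the natural product of their heights. That result controls the colours of consecutive nodes of a chain, whereas Theorem 1 controls all comparable pairs.

The proof in [3] is an induction on the exponent $\xi$ of the rank $\omega^\xi$. To pass from $\omega^\xi$ to $\omega^{\xi+1}$ it grafts whole trees onto the leaves of other trees. It is supported by separate inductions that

- remove the dependence of a colouring on leaves (Lemma 4.4);
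- stabilize colourings of nodes (Theorem 4.8);
- stabilize pairs in different levels (Lemma 4.12);
- construct "contractions" (Lemma 5.1 to Corollary 5.3);
- stabilize pairs within levels (Lemma 5.4).

Further lemmas track ranks and separations through these constructions.

### What is new

The contribution of this note is the proof. Theorem 2 below is a version of Theorem 1 for all ranks, chosen so that it serves as its own induction hypothesis. Its successor step adds one node, so no trees are grafted and no dependence on leaves arises. Its limit step handles only colourings that already depend on ranks alone. That step therefore reduces to a statement about ordinals, Lemma 3, which is proved directly. None of the five auxiliary inductions is needed.

Three ingredients are shared with [3]: the finite Ramsey theorem applied to levels, the pigeonhole principle applied to factors of the rank, and incomparable unions at limits. Recording the colour of each node against a fixed first node is the usual device in proofs of Ramsey's theorem. Classifying pairs of ordinals by Cantor normal form is familiar in the partition calculus; see for example Mermelstein [5].

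We work in ZFC. Apart from basic ordinal arithmetic, we quote only the finite Ramsey theorem [6]: *for all finite $n$ and $c$ there is a finite $M$ such that every $c$-colouring of the two-element subsets of an $M$-element set is constant on those of some $n$-element subset.*

## 2. Ranks and types

### Ranks

We identify an ordinal with the set of smaller ordinals. By induction on $\tau_P(t)$, the ranks of the nodes above $t$ form a downward closed set. Hence
$$\{\tau_P(u):u>t\}=\tau_P(t),\qquad \{\tau_P(u):u\in P\}=\operatorname{rank}(P).\tag{1}$$
We use two further facts.

**(R1)** The rank of a node depends only on the nodes above it. So $P(t)=\{u:u>t\}$ has rank $\tau_P(t)$, and its nodes have the same ranks as in $P$. Likewise, nodes keep their ranks when we form a union of mutually incomparable subtrees.

**(R2)** If $e:\beta\to\operatorname{rank}(P)$ is strictly increasing, then $Q=\{t\in P:\tau_P(t)\in e[\beta]\}$ has rank $\beta$, and $\tau_P=e\circ\tau_Q$ on $Q$.

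To see (R2), let $\tau_P(t)=e(a)$. By (1), the $P$-ranks of the nodes of $Q$ above $t$ are exactly the $e(b)$ with $b<a$. So $\tau_Q(t)=a$, by induction on $a$. Every $a<\beta$ occurs, again by (1).

### Types

Write the Cantor normal form of an ordinal as $\alpha=\omega^{\xi_1}+\dots+\omega^{\xi_m}$, with $\xi_1\ge\dots\ge\xi_m$. This sum cuts $\alpha$ into consecutive intervals of lengths $\omega^{\xi_1},\dots,\omega^{\xi_m}$, which we call the *blocks* of $\alpha$. The ordinal $0$ has no blocks.

For ordinals $a>b$, let $\Delta(a,b)$ be the largest exponent that occurs a different number of times in their normal forms. It occurs more often in $a$. If a block of length $\omega^\xi$ starts at $\rho$, then all exponents of $\rho$ are at least $\xi$. Therefore
$$\Delta(\rho+x,\rho+y)=\Delta(x,y)<\xi\qquad(y<x<\omega^\xi).\tag{2}$$

From now on, a *pair in an ordinal* $\alpha$ is $(a,b)$ with $b\le a<\alpha$, and a *pair in a tree* is $(s,t)$ with $s\le t$. Equality is allowed in both cases.

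**Definition.** The *$\alpha$-type* $\operatorname{tp}_\alpha(a,b)$ of a pair in $\alpha$ records:

- which blocks of $\alpha$ contain $a$ and $b$;
- whether $a=b$;
- if $a>b$ lie in the same block, of length $\omega^\xi$, which block of $\xi$ contains $\Delta(a,b)$.

For each $\alpha$ there are only finitely many $\alpha$-types. For example, there are three $\omega^2$-types, according as the interval $[b,a)$ is empty, finite and nonempty, or infinite.

For a pair in a tree $S$ of rank at most $\alpha$, write
$$\operatorname{tp}^S_\alpha(s,t)=\operatorname{tp}_\alpha(\tau_S(s),\tau_S(t)).$$

**Theorem 2.** *Let $P$ be a tree of any rank $\alpha$, and let $f$ colour the pairs in $P$ with colours from a finite nonempty set $K$. Then there are a subtree $Q$ of rank $\alpha$ and a function $F$ from the $\alpha$-types to $K$ such that, on pairs in $Q$,*
$$\operatorname{tp}^Q_\alpha=\operatorname{tp}^P_\alpha\qquad\text{and}\qquad f=F\circ\operatorname{tp}^Q_\alpha .$$

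*Theorem 2 implies Theorem 1.* Put $\lambda_i=\omega^{\varepsilon_0}+\dots+\omega^{\varepsilon_i}$. Then $\gamma_i=\omega^{\lambda_i}$, and $P$ has rank $\alpha=\omega^{\lambda_l}$. Ordinals $a>b$ lie in a common interval $[\gamma_i\theta,\gamma_i(\theta+1))$ exactly when their normal forms agree at all exponents $\ge\lambda_i$, that is, when $\Delta(a,b)<\lambda_i$. Thus, for $s<t$ in any tree $S$ of rank $\alpha$,
$$\varsigma_S(s,t)\ \text{ is the index of the block of $\lambda_l$ containing }\ \Delta(\tau_S(s),\tau_S(t)),\tag{3}$$
where the blocks are numbered $0,\dots,l$. Since $\alpha$ has just one block, the type of a pair $s<t$ carries exactly the same information as its separation. Put $f(t,t)=0$ and apply Theorem 2. ∎

## 3. A lemma about ordinals

**Lemma 3.** *Let $\alpha$ be a limit ordinal, let $\beta<\alpha$, and let $K$ be a finite nonempty set. There is $\delta<\alpha$ with the following properties.*

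*(a) The $\delta$-type of a pair in $\delta$ determines its $\alpha$-type.*

*(b) Let $g$ be a $K$-colouring of the pairs in $\delta$ that depends only on their $\delta$-types. Then there is a strictly increasing map $e:\beta\to\delta$, preserving $\alpha$-types of pairs, such that $g(e(a),e(b))$ depends only on $\operatorname{tp}_\alpha(a,b)$.*

*Proof.* Write $\alpha=\sigma+\omega^\xi$, where $[\sigma,\alpha)$ is the last block. Since $\alpha$ is a limit, $\xi>0$. We may enlarge $\beta$ within $\alpha$, because $e$ can be restricted afterwards.

In both cases below, the blocks of $\delta$ begin with those of $\sigma$, and we take $e$ to be the identity on $\sigma$. For pairs in $\sigma$, the $\alpha$-type and the $\delta$-type then coincide. So only pairs $(a,b)$ with $a\ge\sigma$ need attention.

**Case 1: $\xi=\eta+1$.** We may assume that $\beta=\sigma+\omega^\eta n$ with $1\le n<\omega$. Put
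$$\delta=\sigma+\omega^\eta N,$$
where $N<\omega$ is chosen below. The blocks of $\delta$ are those of $\sigma$, followed by blocks $I_1,\dots,I_N$ of length $\omega^\eta$. The $\delta$-types with $a\ge\sigma$ are as follows, where $B$ ranges over the blocks of $\sigma$ and $C$ over the blocks of $\eta$:

1. $a=b\in I_i$;
2. $a\in I_i$ and $b\in B$;
3. $a>b$ both lie in $I_i$, and $\Delta(a,b)\in C$;
4. $a\in I_i$ and $b\in I_j$, where $i>j$.

In item 4 we have $\Delta(a,b)=\eta$. The blocks of $\xi$ are those of $\eta$, followed by $\{\eta\}$. So the $\alpha$-type is obtained from this list by forgetting the indices $i$ and $j$. This proves (a).

Call the list of colours that $g$ gives to the types in items 1–3 the *profile* of $i$. The number of possible profiles is finite and independent of $N$. Item 4 gives a colour to each two-element set $\{i,j\}$. By the pigeonhole principle and the finite Ramsey theorem, we can fix $N$, independently of $g$, so that some $n$ indices have the same profile and all their two-element subsets have the same colour.

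Let $e$ map the last $n$ blocks of $\beta$ order-isomorphically onto the $n$ chosen blocks, in order. By (2), this changes only the indices in the list, so $e$ preserves $\alpha$-types. On the range of $e$, the colour does not depend on the indices. This proves (b).

**Case 2: $\xi$ is a limit.** Write $\xi=\zeta+\omega^\varepsilon$, where $[\zeta,\xi)$ is the last block of $\xi$. Then $\varepsilon>0$, so the ordinals $\omega^\nu n$ with $\nu<\varepsilon$ and $1\le n<\omega$ are cofinal in $\omega^\varepsilon$. We may therefore assume that $\beta=\sigma+\omega^{\zeta+\omega^\nu n}$ for some such $\nu$ and $n$. Put
$$\delta=\sigma+\omega^{\zeta+\omega^\nu N},\qquad N=n|K|.$$
The blocks of $\delta$ are those of $\sigma$, followed by $[\sigma,\delta)$. The blocks of the exponent $\zeta+\omega^\nu N$ are those of $\zeta$, followed by blocks $J_1,\dots,J_N$ of length $\omega^\nu$. The $\delta$-types with $a\ge\sigma$ are as follows, where $B$ ranges over the blocks of $\sigma$ and $C$ over the blocks of $\zeta$:

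1. $a=b$;
2. $b\in B$;
3. $a>b\ge\sigma$ and $\Delta(a,b)\in C$;
4. $a>b\ge\sigma$ and $\Delta(a,b)\in J_i$.

All the $J_i$ lie in the last block of $\xi$. So the $\alpha$-type is obtained by forgetting the index $i$, which proves (a).

By the pigeonhole principle, some $n$ of the types in item 4 have the same colour. Let
$$h:\zeta+\omega^\nu n\to\zeta+\omega^\nu N$$
be the strictly increasing map that is the identity on $\zeta$ and sends the last $n$ blocks onto the corresponding $n$ blocks $J_i$. Define $e$ on $[\sigma,\beta)$ by $e(\sigma)=\sigma$ and
$$e(\sigma+\omega^{\mu_1}+\dots+\omega^{\mu_p})=\sigma+\omega^{h(\mu_1)}+\dots+\omega^{h(\mu_p)}\qquad(\mu_1\ge\dots\ge\mu_p).$$
Then $e$ is strictly increasing, and $\Delta(e(a),e(b))=h(\Delta(a,b))$ for $a>b\ge\sigma$. So $e$ changes only the index $i$ in the list, and hence preserves $\alpha$-types. On the range of $e$ only the chosen indices occur, so the colour does not depend on $i$. This proves (b). ∎

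## 4. Proof of Theorem 2

We use induction on the rank, for all finite colour sets at once. Rank $0$ is trivial.

**Successor step.** Let $P$ have rank $\alpha+1$. Choose a node $r$ of rank $\alpha$, and colour the pairs in $P(r)$ by
$$f'(s,t)=\bigl(f(s,t),\,f(r,t)\bigr)\in K\times K.$$
The induction hypothesis, applied to $P(r)$ and $f'$, gives a subtree $R\subseteq P(r)$ of rank $\alpha$. Put $Q=\{r\}\cup R$. Then $\tau_Q(r)=\alpha$ and $\tau_Q=\tau_R$ on $R$, so $Q$ has rank $\alpha+1$.

The blocks of $\alpha+1$ are those of $\alpha$, followed by $\{\alpha\}$. Hence the pairs in $Q$ fall into three classes with no types in common.

- For a pair in $R$, the $(\alpha+1)$-type is just the $\alpha$-type. By the choice of $R$, it is the same in $Q$ and in $P$, and it determines the colour.
- The type of $(r,t)$, for $t\in R$, records just the block containing the rank of $t$. So does the type of $(t,t)$. This block is therefore the same in $Q$ and in $P$. It determines $f'(t,t)$, and hence $f(r,t)$.
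- The pair $(r,r)$ has the same type in $Q$ and in $P$, and no other pair in $Q$ has that type.

Thus $Q$ is as required.

**Limit step.** Let $P$ have limit rank $\alpha$. Let $\kappa$ be the cofinality of $\alpha$, and let $(\beta_i)_{i<\kappa}$ be cofinal in $\alpha$. For each $\beta_i$ take $\delta_i<\alpha$ from Lemma 3.

Every node lies at or above a root (a minimal node), so the ranks of the roots are cofinal in $\alpha$. The ranks of fewer than $\kappa$ roots are bounded below $\alpha$. We can therefore recursively choose distinct roots $r_i$, for $i<\kappa$, with $\tau_P(r_i)>\delta_i$. By (1), choose $v_i>r_i$ of rank $\delta_i$. The trees $P(v_i)$ lie above distinct roots, so they are mutually incomparable.

Fix $i$. The induction hypothesis and (R1) give a subtree $R_i\subseteq P(v_i)$ of rank $\delta_i$ on which
$$\operatorname{tp}^{R_i}_{\delta_i}=\operatorname{tp}^{P}_{\delta_i}\qquad\text{and}\qquad f(s,t)=g_i(\tau_{R_i}(s),\tau_{R_i}(t)),$$
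where $g_i$ depends only on $\delta_i$-types. Apply Lemma 3(b) to $g_i$ to obtain $e_i:\beta_i\to\delta_i$, and put
$$Q_i=\{t\in R_i:\tau_{R_i}(t)\in e_i[\beta_i]\}.$$
By (R2), $Q_i$ has rank $\beta_i$, and $\tau_{R_i}=e_i\circ\tau_{Q_i}$ on $Q_i$. So on pairs in $Q_i$ we have
$$\operatorname{tp}^{Q_i}_\alpha=\operatorname{tp}^{R_i}_\alpha=\operatorname{tp}^{P}_\alpha .$$
The first equality holds because $e_i$ preserves $\alpha$-types, and the second follows from Lemma 3(a). By the choice of $e_i$, we also have $f=F_i\circ\operatorname{tp}^{Q_i}_\alpha$ on pairs in $Q_i$, for some function $F_i$ from the $\alpha$-types to $K$.

There are only finitely many such functions. So for one of them, say $F$, the set $\{\beta_i:F_i=F\}$ is cofinal in $\alpha$. Put
$$Q=\bigcup\{Q_i:F_i=F\}.$$
The $Q_i$ are mutually incomparable. Hence every pair in $Q$ lies in a single $Q_i$, and $\tau_Q=\tau_{Q_i}$ there by (R1). So $Q$ has rank $\alpha$, and $Q$ and $F$ are as required. ∎

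This completes the proof of Theorem 1.

## 5. Sharpness

The description (3) also gives a short proof of the companion result [3, Theorem 1.3]. Let $P$ be as in Theorem 1. For $A\subseteq\{0,\dots,l\}$, let $\alpha_A=\prod_{i\in A}\omega^{\omega^{\varepsilon_i}}$, with the factors in increasing order of $i$ and with $\alpha_\varnothing=1$.

**Proposition 4.** *Among the subtrees $R\subseteq P$ such that $\varsigma_P(s,t)\in A$ for all $s<t$ in $R$, the largest rank is $\alpha_A$.*

*Proof.* Let $E$ be the union of the blocks of $\lambda_l$ with indices in $A$. Let $X$ be the set of ordinals, including $0$, all of whose normal form exponents lie in $E$. Relabelling exponents shows that $X$ has order type $\omega^{\operatorname{otp}(E)}=\alpha_A$. By (R2), the subtree $\{t:\tau_P(t)\in X\}$ has rank $\alpha_A$. By (3), its pairs $s<t$ satisfy $\varsigma_P(s,t)\in A$.

For the upper bound, let $\pi(a)\in X$ be obtained from the normal form of $a$ by deleting the terms with exponents outside $E$. If $a>b$ and $\Delta(a,b)\in E$, then $\pi(a)>\pi(b)$. So for any $R$ as in the statement, $\pi\circ\tau_P$ is a strictly decreasing map from $R$ to $X$. By induction, $\tau_R(t)$ is at most the position of $\pi(\tau_P(t))$ in $X$. Hence $\operatorname{rank}(R)\le\alpha_A$. ∎

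Take $Q$ and $F$ from Theorem 1, fix a colour $j$, and put $A=F^{-1}(j)$. Proposition 4, applied to $Q$, gives a subtree of rank $\alpha_A$ all of whose pairs $s<t$ have colour $j$. Applied to $P$ with an arbitrary $F$, it shows that the colouring $F\circ\varsigma_P$ has no subtree of colour $j$ and rank greater than $\alpha_{F^{-1}(j)}$. These are the two parts of [3, Theorem 1.3].
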